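\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{Asymptotic efficiency of range-based variance estimation under rough volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine what high and low prices contribute to the estimation of integrated variance, when volatility may depend on the price and is only known to be H\"older continuous of order $\alpha<1/2$. The data are $n$ candlesticks, each formed from $m\asymp n^{\gamma}$ prices. The minimax risk has a sharp transition at $\gamma=1-2\alpha$, and we find its exact constant on both sides. Below the threshold, and in particular for every fixed $m$, the variance factor is $2$, so no estimator improves on realized variance. Above it, the factor falls to $\Lambda^*<0.35$, the value of a quadratic hedging problem. Estimators that use ranges alone, such as range-based multipower variation, cannot converge uniformly faster than $n^{-\alpha}$, up to logarithms. We also prove a jump-robust central limit theorem, which needs no smoothness of volatility once $\gamma>1$.
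\end{abstract}

\section{Introduction}

When asset prices are semimartingales, the diffusive risk borne over a trading day is measured by the integrated variance. Its benchmark estimator is the realized variance, whose asymptotic variance is $2$ times the integrated quarticity. This holds without any smoothness of volatility (Jacod and Protter, 2012, Theorem 5.4.2), and the factor $2$ cannot be reduced by other uses of the same returns (Cl\'ement, Delattre, and Gloter, 2013; Renault, Sarisoy, and Werker, 2017).

A long line of research reduces the factor by also using the high and the low of each sampling interval. For Brownian motion, the squared range of Parkinson (1980) achieves $0.41$, the estimator of Garman and Klass (1980) achieves $0.27$, and the Cram\'er--Rao bound is $0.236$ (Meilijson, 2011). The range was brought to high-frequency data by Christensen and Podolskij (2007) and Martens and van Dijk (2007). Christensen and Podolskij (2012) made it robust to jumps, and showed that it outperforms realized variance even if each interval holds only a fixed number $m$ of prices. Related estimators use the whole candlestick, i.e.\ the open, high, low and close (e.g., Kl\"o{\ss}ner, 2008; Li, Nolte, Nolte, and Yu, 2025), and Bollerslev, Li, and Li (2024) derive optimal ones for spot volatility.

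These estimators are calibrated to moments of Brownian motion. Central limit theorems for the integrated variance therefore need volatility to be nearly constant within an interval, and typically assume that it is a semimartingale. Empirical work, however, points to much rougher paths, with H\"older exponents near $0.1$ (Gatheral, Jaisson, and Rosenbaum, 2018). This raises the question of how much of the efficiency gain comes from the data, and how much from the assumption.

We answer this question for volatility that is H\"older continuous of any order $\alpha<1/2$. Suppose there are $n$ intervals with $m\asymp n^\gamma$ prices in each. If $\gamma<1-2\alpha$, the minimax variance factor is exactly $2$, and highs and lows are asymptotically worthless. If $\gamma>1-2\alpha$, it is exactly a constant $\Lambda^*<0.35$, which is the same for all $\alpha$. A more than fivefold gain thus survives arbitrarily rough volatility, provided the extremes are taken over sufficiently many prices. The lower bounds cover all estimators. We also show that the ranges by themselves do not even support the $\sqrt n$ rate. We are not aware of earlier lower bounds for high-low data that account for rough volatility.

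The reason for these results is that a good estimator is forced to replicate the integrated variance: its error must be close to the gain of a trading strategy. With a continuous record, the trading gains that can be read off a candlestick are the martingales of Az\'ema and Yor (1979), see also Ob{\l}\'oj (2006). Dupire has previously stressed the notion of a tradable volatility estimate and proposed one based on the high and low, and we claim no credit for that idea. Our contribution is to show that replication is statistically necessary, and to find when it is feasible. With discrete prices, each new high overshoots the last by an amount of order $m^{-1/2}$. Rough volatility makes the mean overshoot uncertain by $n^{-\alpha}m^{-1/2}$, and the transition occurs where this equals $n^{-1/2}$.

Section 2 describes the model and states the results, of which Theorem \ref{T:main} is the central one. Section 3 concludes. All proofs are collected in an appendix.

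\section{Theoretical framework}

\subsection{The model}

As in Christensen and Podolskij (2012), the log-price is
\begin{equation}\label{E:model}
p_t=p_0+\int_0^t\mu_u\dd u+\int_0^t\sigma_u\dd W_u+\sum_{i=1}^{N_t}J_i,\qquad t\in[0,1],
\end{equation}
with a locally bounded predictable drift $\mu$, a positive, adapted and c\`adl\`ag volatility $\sigma$, a Brownian motion $W$, and finitely many jumps $J_i$. We write $IV=\int_0^1\sigma_u^2\dd u$ and $IQ=\int_0^1\sigma_u^4\dd u$. Drift and jumps are set to zero in the risk bounds, and return in Theorem \ref{T:clt}.

\begin{definition}
For $0<\alpha<1/2$ and $K>1$, the class $\mathcal P=\mathcal P(\alpha,K)$ consists of all processes $p_t=\int_0^t\sigma_u\dd W_u$, on any filtered probability space, such that
\[
K^{-1}\le\sigma_t^2\le K\quad\text{and}\quad|\sigma_t^2-\sigma_s^2|\le K|t-s|^\alpha\qquad\text{for all }s,t\in[0,1].
\]
\end{definition}

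The dependence between $\sigma$ and $W$ is unrestricted, so leverage and other forms of feedback are allowed.

\subsection{The data}

We divide the day into $n$ intervals, called bars, and rescale each of them:
\[
X_t^i=\sqrt n\,\bigl(p_{(i-1+t)/n}-p_{(i-1)/n}\bigr),\qquad t\in[0,1],\quad i=1,\dots,n.
\]
Prices are recorded at the ticks $j/m$, $j=0,\dots,m$. The running high and low are
\[
H_t^i=\max_{j/m\le t}X^i_{j/m}\qquad\text{and}\qquad L_t^i=\min_{j/m\le t}X^i_{j/m},
\]
where $m=\infty$ stands for continuous monitoring. The econometrician observes only the $n$ candlesticks $(X_i,H_i,L_i)=(X_1^i,H_1^i,L_1^i)$. When we discuss a single bar, we drop the superscript, put $Z_t=(X_t,H_t,L_t)$, and let $\sigma$ and $W$ refer to the rescaled time axis.

\medskip
\noindent\textbf{Assumption (M)}: \textit{Either $m$ is fixed and finite ($\gamma=0$), or $m\asymp n^\gamma$ for some $0<\gamma<\infty$, or $m=\infty$ ($\gamma=\infty$).}

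\subsection{Estimation from returns or ranges alone}

The realized variance is $RV^n=n^{-1}\sum_iX_i^2$. Within a bar, $X_1^2=\int_0^1\sigma_t^2\dd t+2\int_0^1X_t\dd X_t$. The error of $RV^n$ is therefore a martingale, and It\^o's isometry gives
\begin{equation}\label{E:RV}
n\,\E(RV^n-IV)^2=2\,\E(IQ)+o(1),\qquad\text{uniformly over }\mathcal P.
\end{equation}
The range has no such identity, and this costs it the rate of convergence.

\begin{theorem}\label{T:range}
There are constants $c,C>0$ such that, for all large $n$ and all $2\le m\le\infty$,
\[
c\,n^{-\alpha}(\log n)^{-2}\le\inf_{T}\sup_{\mathcal P}\bigl(\E(T-IV)^2\bigr)^{1/2}\le C\,n^{-\alpha},
\]
where $T$ runs over all estimators based on the ranges $H_i-L_i$, $i=1,\dots,n$.
\end{theorem}

The lower bound applies to the realized range-based variance, to all range-based multipower variations, and to any combination of them.

\subsection{Estimation from candlesticks}

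\subsubsection{The efficiency bound}

With full candlesticks, \eqref{E:RV} restores the $\sqrt n$ rate. The relevant quantity is then the minimax variance factor
\[
\mathcal R_n=\inf_T\sup_{\mathcal P}\frac{n\,\E(T-IV)^2}{\E(IQ)},
\]
where $T$ runs over all estimators based on the $n$ candlesticks. Let $\overline W$ and $\underline W$ be the continuously monitored running maximum and minimum of $W$. For Borel functions $\varphi$ and $\psi$, define
\begin{equation}\label{E:Lambda}
\Lambda(\varphi,\psi)=4\,\E\int_0^1\bigl(W_t-\varphi(\overline W_t)-\psi(\underline W_t)\bigr)^2\dd t,\qquad\Lambda^*=\inf_{\varphi,\psi}\Lambda(\varphi,\psi).
\end{equation}

\begin{theorem}\label{T:main}
Let $0<\alpha<1/2$ and $K>1$, and suppose that (M) holds. Then
\[
\lim_{n\to\infty}\mathcal R_n=\begin{cases}2,&\text{if }\gamma<1-2\alpha,\\[2pt]\Lambda^*,&\text{if }\gamma>1-2\alpha.\end{cases}
\]
\end{theorem}

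To gauge the size of $\Lambda^*$, take $\varphi(x)=\psi(x)=\omega x/2$. Since $\E(W_1\overline W_1)=1/2$ and $\E(\overline W_1\underline W_1)=1-2\ln2$, we get $\Lambda=2-2\omega+(2-2\ln2)\omega^2$. The best choice is
\begin{equation}\label{E:omega}
\omega=\frac1{2-2\ln2},\qquad\text{with}\qquad\Lambda=2-\omega\approx0.371.
\end{equation}
Adding a quadratic term shows that $\Lambda^*<0.35$.\footnote{By the moments in Parkinson (1980) and Garman and Klass (1980), the processes $\overline W+\underline W$ and $\overline W^2-\underline W^2$ have squared norms $2-2\ln2$ and $\frac83\ln2$ in $L^2(\mathrm dt\otimes\mathrm d\mathbb P)$, and inner product $\frac45\bigl(\frac83\sqrt{2/\pi}-\frac19\sqrt{2\pi^3}\bigr)$. Their inner products with $W$ are $\frac12$ and $\frac{16}{15}\sqrt{2/\pi}$. Projecting $W$ on their span gives $\Lambda\approx0.348$.} Above the threshold, one can therefore do better under rough volatility than the squared range does under constant volatility.

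\begin{remark}
These are uniform statements. The least favorable volatility reacts to the price and depends on the sampling grid. There is thus no conflict with the central limit theorem of Christensen and Podolskij (2012), which concerns a fixed semimartingale volatility. Theorem \ref{T:main} shows that, for fixed $m$, no estimator delivers such a gain uniformly over a H\"older class with $\alpha<1/2$.
\end{remark}

\subsubsection{An efficient estimator}

Let $\varphi$ be smooth and put $\Phi(x)=\int_0^x\varphi(y)\dd y$. For any continuous semimartingale $X$ with $X_0=0$,
\begin{equation}\label{E:AY}
\Phi(H_t)+\varphi(H_t)(X_t-H_t)=\int_0^t\varphi(H_u)\dd X_u+\sum_{u\le t}\int_{H_{u-}}^{H_u}(H_u-y)\varphi'(y)\dd y.
\end{equation}
For finite $m$ this is Taylor's formula applied at each new high. For $m=\infty$ the sum vanishes, and \eqref{E:AY} is the Az\'ema--Yor formula. The same identity holds for the low, with $\psi$ and $\Psi$ in place of $\varphi$ and $\Phi$. For a scale $s>0$, set
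\[
T_s(x,h,l)=x^2-2s^2\Phi(h/s)-2s\varphi(h/s)(x-h)-2s^2\Psi(l/s)-2s\psi(l/s)(x-l).
\]
Then
\begin{equation}\label{E:dec}
T_s(Z_1)=\int_0^1\sigma_t^2\dd t+2\int_0^1\bigl(X_t-s\varphi(H_t/s)-s\psi(L_t/s)\bigr)\dd X_t-2R_s(X),
\end{equation}
where the overshoot term is
\[
R_s(X)=\sum_{t\le1}\int_{H_{t-}}^{H_t}(H_t-y)\varphi'(y/s)\dd y+\sum_{t\le1}\int_{L_{t-}}^{L_t}(L_t-y)\psi'(y/s)\dd y.
\]
We correct for this term with its Brownian mean $\rho(v,s)=\E R_s(\sqrt v\,W)$. Let $k=\lceil\sqrt n\,\rceil$, and let $s_i^2$ be the average of $X_{i-k}^2,\dots,X_{i-1}^2$, truncated to $[K^{-1},K]$. The estimator is
\begin{equation}\label{E:est}
\frac1n\sum_{i\le k}X_i^2+\frac1n\sum_{i>k}\Bigl\{T_{s_i}(X_i,H_i,L_i)+2\rho(s_i^2,s_i)+2\,\partial_v\rho(s_i^2,s_i)(X_i^2-s_i^2)\Bigr\}.
\end{equation}
If $\gamma>1-2\alpha$ and $\varphi,\psi$ are smooth with compact support, its variance factor is $\Lambda(\varphi,\psi)$, uniformly over $\mathcal P$. It attains $\Lambda^*$ if $(\varphi,\psi)$ runs slowly enough through a minimizing sequence.

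\subsubsection{Inference with drift and jumps}

For the linear choice \eqref{E:omega}, the preliminary estimate $s_i$ drops out. Discarding bars with a large range, we obtain the realized candlestick variance
\[
RCV^{n,m}=\frac1n\sum_{i=1}^n\Bigl\{(1+\omega\kappa_m)X_i^2+\frac\omega2\bigl(H_i(H_i-2X_i)+L_i(L_i-2X_i)\bigr)\Bigr\}1_{\{H_i-L_i\le n^{1/4}\}}.
\]
Here $\kappa_m$ is the mean of $\sum_{t\le1}(H_t-H_{t-})^2$ when $X=W$, and $\kappa_\infty=0$. Unlike the usual range-based scalings, it has a closed form. Within a bar, time reversal gives $\E(H_1W_1)=1/2$, so $\kappa_m=1-\E(H_1^2)$ by \eqref{E:AY}. The identity of Spitzer (1956) then yields
\[
\kappa_m=\frac12-\frac1{2\pi m}\sum_{j,k\ge1,\ j+k\le m}\frac1{\sqrt{jk}}.
\]

\begin{theorem}\label{T:clt}
Let $p$ follow \eqref{E:model} with $\inf_{t\le1}\sigma_t>0$, and let (M) hold. Suppose either that $\gamma>1$, or that $\sigma$ has $\alpha$-H\"older paths for some $\alpha\in(0,1/2)$ and $\gamma>1-2\alpha$. Then, stably in law,
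\[
\sqrt n\,(RCV^{n,m}-IV)\to MN\bigl(0,(2-\omega)IQ\bigr),
\]
where $MN$ denotes a mixed normal distribution.
\end{theorem}

Confidence intervals follow by inserting any consistent jump-robust estimator of $IQ$.

\section{Conclusions and directions for future research}

Under rough volatility, the value of highs and lows is decided by the number of prices behind them. If this number grows at a smaller power than $n^{1-2\alpha}$, realized variance is asymptotically minimax. If it grows at a larger power, candlesticks reduce the risk by the factor $2/\Lambda^*>5.7$, and the reduction is achieved by replication.

Some questions remain. We have not determined the risk at $\gamma=1-2\alpha$, where our proofs only place it between $\Lambda^*$ and $2$, and we know no closed form for $\Lambda^*$. The bound may be smaller within a specific rough volatility model. Finally, our analysis is asymptotic and ignores microstructure noise, so the finite sample merits of $RCV^{n,m}$ have yet to be assessed.

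\appendix
\section*{Appendix of proofs}

\noindent\textbf{Preliminaries and notation.}
Constants $c,C>0$ do not depend on $n$ and may change from line to line. A quantity is \emph{negligible} if it is $O(n^{-q})$ for every $q$. We put $\varepsilon=n^{-\alpha}$ and $\ell=\log n$.

A \emph{bar model} $Q$ is a process $X_t=\int_0^t\sigma_u\dd W_u$ on $[0,1]$ whose volatility is adapted, has finitely many possible paths, and satisfies
\[
\sigma_0=\sigma_1=1,\qquad|\sigma_t^2-\sigma_s^2|\le\varepsilon|t-s|.
\]
The bar model with $\sigma\equiv1$ is called $P$. We use three simple facts.
\begin{itemize}
\item Joining $n$ independent copies of a bar model gives an element of $\mathcal P$ for large $n$. Indeed, in calendar time, $|\sigma_t^2-\sigma_s^2|\le\varepsilon\min(n|t-s|,1)\le|t-s|^\alpha$.
\item A finite mixture of bar models is a bar model, by randomization at time $0$.
\item The law of $Z_1$ under $Q$ is absolutely continuous with respect to its law under $P$. This is true for deterministic $\sigma$, and there are only finitely many volatility paths.
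\end{itemize}
To \emph{add variance $s$ on $[t,t+\eta]$} means to let $\sigma^2-1$ be the symmetric tent function of area $s$ on that interval. This is allowed if $s\le\varepsilon\eta^2/4$, and it may be done on any event known at time $t$.

\section*{Proof of Theorem \ref{T:range}}

Let $\eta=1/(8\ell)$ and $B=\{L_{1-\eta}+1\le X_{1-\eta}\le H_{1-\eta}-1\}$. There is a tick in $[1/3,2/3]$, so $B$ occurs if $X\ge3$ on that interval and $X_{1-\eta}\in[1,2]$. Hence $P(B)\ge c$, uniformly in $m$. Let $Q$ add variance $\varepsilon\eta^2/4$ on $[1-\eta,1]$ when $B$ occurs, and drive $P$ and $Q$ by the same Brownian motion.

The two ranges coincide unless one of the paths moves by at least $1$ after time $1-\eta$, which has probability $O(n^{-2})$. With probability tending to one, all $n$ ranges are therefore the same in both models, while the integrated variances differ by at least $c\varepsilon\eta^2$. This proves the lower bound.

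For the upper bound, average the squared ranges and divide by their mean under $P$, which is at least $1$. The range is Lipschitz in the supremum norm, and $\sup_t|X_t-\sigma_0W_t|$ has conditional $L^2$ norm $O(\varepsilon)$ in each bar. Each summand thus has conditional bias $O(\varepsilon)$ and bounded variance. \hfill$\blacksquare$

\section*{Proof of Theorem \ref{T:main}}

\noindent\textbf{Outline.}
Part A proves the upper bounds. Part B reduces the lower bounds to a statement about nearly unbiased functions of one candlestick. Part C treats fixed $m$. Part D treats $\gamma>0$ in three steps: the hedge ratio of such a function depends only on the high and the low; it is additive in them; and it is constant if $\gamma<1-2\alpha$.

\section{The upper bounds}

By \eqref{E:RV}, $\limsup\mathcal R_n\le2$ in all cases. For the bound $\Lambda^*$, we need the overshoot term to be stable under small changes of volatility.

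\begin{lemma}\label{L:stab}
Let $0<\gamma<\infty$ and $0\le\alpha<1/2$, and let $\varphi,\psi$ have bounded first and second derivatives. Suppose that $X_t=\int_0^t\sigma_u\dd W_u$, that $s^2$ and $\sigma_t^2$ lie in $[K^{-1},K]$, and that $|\sigma_t-\sigma_0|\le C\varepsilon$. Then
\[
\E\bigl[\,|R_s(X)-R_s(\sigma_0W)|\bigm|\mathcal F_0\bigr]\le C\varepsilon m^{-1/2}\ell^4.
\]
\end{lemma}

\begin{proof}
We treat the sum over highs, as the lows are symmetric. Put $X'=\sigma_0W$ and $N=X-X'$, and mark quantities computed from $X'$ with a prime. By the exponential martingale inequality, outside an event of negligible probability,
\begin{equation}\label{E:mod}
|X_t-X_u|+|X'_t-X'_u|+\varepsilon^{-1}|N_t-N_u|\le C\ell\,(|t-u|+1/m)^{1/2}\quad\text{for all }t,u.
\end{equation}
As $R_s$ has bounded moments, we may work on the event \eqref{E:mod}.

Let $\Delta_j$ denote the increment over the $j$th tick, and let $G_j=H_{j/m}-X_{j/m}$. Then $G_j$ and $\Delta_jH$ are the positive and negative parts of $G_{j-1}-\Delta_jX$. Consequently,
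\[
|G_j-G_j'|+|\Delta_jH-\Delta_jH'|=|G_{j-1}-G'_{j-1}-\Delta_jN|.
\]
Let $t_0=0$, and let $t_1<t_2<\cdots$ be the ticks at which $X$ or $X'$ sets a new high. In between, $G-G'$ has the increments of $-N$. Telescoping gives
\[
\sum_j|\Delta_jH-\Delta_jH'|\le\sum_i|N_{t_i}-N_{t_{i-1}}|\le C\varepsilon\ell\sum_i\int_{t_{i-1}}^{t_i}\frac{\mathrm dt}{(t-t_{i-1}+1/m)^{1/2}}.
\]
Let $D_t=\sup_{u\le t}X_u-X_t$. One of the two processes is at its recorded high at $t_{i-1}$, so \eqref{E:mod} gives $\min(D_t,D_t')\le C\ell(t-t_{i-1}+1/m)^{1/2}$. The last display is therefore at most
\[
C\varepsilon\ell^2\int_0^1\Bigl(\frac1{D_t+m^{-1/2}}+\frac1{D_t'+m^{-1/2}}\Bigr)\dd t.
\]
Both $D$ and $D'$ are reflected Brownian motions, run at a speed between $K^{-1}$ and $K$. The integral thus has mean $O(\ell)$.

Each summand of $R_s$ is $F(H_{(j-1)/m},\Delta_jH)$ for a function with $|\partial_yF(h,y)|\le Cy$ and $|\partial_hF(h,y)|\le Cy^2$. On \eqref{E:mod}, the steps of $H$ and $H'$ are at most $C\ell m^{-1/2}$, they sum to at most $C\ell$, and $|H-H'|\le C\varepsilon\ell$. The lemma follows.
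\end{proof}

Now let $\gamma>1-2\alpha$. The infimum in \eqref{E:Lambda} can be restricted to smooth functions with compact support. Indeed, truncating $\varphi$ and $\psi$ at $\pm q$ does not increase $|\varphi(h)+\psi(l)|$. By dominated convergence we may thus take them bounded, and then approximate each in $L^2$.

Fix such a pair. We have $|R_s(X)|\le C(H_1-L_1)\max_j|\Delta_jX|$, which is $O(m^{-1/2}\ell)$ in $L^2$. Substituting $y\mapsto\sqrt v\,y$ in $R_s(\sqrt v\,W)$ shows that $\rho$, $\partial_v\rho$ and $\partial_v^2\rho$ are $O(m^{-1/2}\ell)$ as well. With $v_i=\sigma^2_{(i-1)/n}$, Burkholder's inequality gives
\[
\|s_i^2-v_i\|_4\le C\bigl(k^{-1/2}+(k/n)^\alpha\bigr)\le C\varepsilon^{1/2}.
\]
By \eqref{E:dec}, the error of the $i$th summand in \eqref{E:est}, for $i>k$, is a stochastic integral plus
\[
e_i=2\bigl\{\rho(s_i^2,s_i)+\partial_v\rho(s_i^2,s_i)(X_i^2-s_i^2)-R_{s_i}(X^i)\bigr\}.
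\]
If $m=\infty$, then $e_i=0$. Otherwise $\|e_i\|_2\to0$, and Lemma \ref{L:stab} and a Taylor expansion of $\rho(v_i,s_i)$ around $v=s_i^2$ yield
\[
\bigl\|\E[e_i\mid\mathcal F_{(i-1)/n}]\bigr\|_2\le C\varepsilon m^{-1/2}\ell^4=o(n^{-1/2}).
\]
Hence $n^{-1/2}\sum_ie_i\to0$ in $L^2$.

The stochastic integrals are martingale differences. Their integrands are Lipschitz in $(X,H,L,s)$, so their second moments are $\Lambda(\varphi,\psi)\E(v_i^2)+o(1)$. The first $k$ bars contribute $O(k/n)$. All these bounds are uniform in $i$ and over $\mathcal P$, which proves that $\limsup\mathcal R_n\le\Lambda^*$.

\section{Reduction to one bar}

The next lemma is a convex duality argument in the tradition of Donoho and Liu (1991) and Polyanskiy and Wu (2019). It is combined with the van Trees inequality (Gill and Levit, 1995) to retain the exact constant.

\begin{lemma}\label{L:dual}
Let $V>\liminf\mathcal R_n$. Along a subsequence, there are Borel functions $g_n$ with $|g_n(x,h,l)|\le C(n^2+x^2)$ and $\E_Pg_n(Z_1)=0$, such that
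\begin{align}
\E_P\bigl(X_1^2-1+g_n(Z_1)\bigr)^2&\le V,\label{E:var}\\
|\E_Qg_n(Z_1)|&\le Cn^{-1/2}\quad\text{for every bar model }Q.\label{E:bias}
\end{align}
\end{lemma}

\begin{proof}
Put $\vartheta(Q)=\E_Q\int_0^1\sigma_t^2\dd t=\E_QX_1^2$. Let $\mathcal G$ be the set of functions $f$ of $Z_1$ with $|f|\le n^2$ and $\E_Pf^2\le V$. It is convex and weak$^*$ compact in $L^\infty(P)$. Fix a constant $M$. If some $f\in\mathcal G$ satisfies
\begin{equation}\label{E:sup}
\sup_{Q,Q'}\bigl\{\vartheta(Q)-\vartheta(Q')-\E_Qf+\E_{Q'}f\bigr\}\le Mn^{-1/2},
\end{equation}
then $g_n=f-\E_Pf-x^2+1$ has the required properties.

Suppose that no $f$ satisfies \eqref{E:sup}. The expression in braces is affine and weak$^*$ continuous in $f$, and affine in $(Q,Q')$. By the minimax theorem, there are $Q$ and $Q'$ with
\[
\Delta:=\vartheta(Q)-\vartheta(Q')\ge Mn^{-1/2}+\sup_{f\in\mathcal G}\E_P(qf),
\]
where $q$ is the $P$-density of the difference between their laws of $Z_1$.

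Choose $t>0$ such that the truncation $f$ of $tq$ at $\pm n^2$ has $\E_Pf^2=V$, and put $q_1=f/t$. If there is no such $t$, take $f=n^2\operatorname{sign}(q)\in\mathcal G$ and $q_1=0$. In both cases $q_2=q-q_1$ satisfies $\E_P(qf)=\sqrt V\|q_1\|_2+n^2\|q_2\|_1$. Thus
\[
\Delta\ge Mn^{-1/2},\qquad\|q_1\|_2\le\Delta/\sqrt V,\qquad\|q_2\|_1\le\Delta/n^2.
\]

For $\delta\in(0,1)$ and $|u|\le1$, consider $n$ independent bars from
\[
Q_u=(1-\delta)P+\tfrac\delta2(1+u)Q+\tfrac\delta2(1-u)Q'.
\]
The $P$-density of $Z_1$ under $Q_u$ is at least $1-\delta$, and its derivative in $u$ is $\delta q/2$. Give $u$ the prior density $\cos^2(\pi u/2)$, whose Fisher information is $\pi^2$. Let $S$ be the derivative in $u$ of the joint log-density of $u$ and the data. For any estimator $T$, which we may take to lie in $[0,2]$, integration by parts gives
\[
\E\bigl[(T-\vartheta(Q_u))S\bigr]=\delta\Delta/2.
\]
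Split the score of each bar according to $q=q_1+q_2$, and center both parts. The $q_2$ parts contribute at most $2\delta\Delta/n$ to the left-hand side. The rest of $S$ has second moment at most $\pi^2+n\delta^2\Delta^2/(4V(1-\delta))$. By Cauchy--Schwarz,
\[
n\,\E(T-\vartheta(Q_u))^2\ge\Bigl(1-\frac4n\Bigr)^2\Bigl(\frac1{V(1-\delta)}+\frac{4\pi^2}{\delta^2M^2}\Bigr)^{-1}.
\]
In these models, $n\,\E(IV-\vartheta(Q_u))^2\le\varepsilon^2$ and $IQ\to1$ uniformly. The same bound therefore holds for $\mathcal R_n$, up to $o(1)$. For small $\delta$ and large $M$, its limit exceeds $\liminf\mathcal R_n$. So \eqref{E:sup} must have a solution for infinitely many $n$.
\end{proof}

From now on we fix $V$ and $g_n$ as in Lemma \ref{L:dual}, and pass to further subsequences freely. It remains to show that $V\ge\Lambda^*$ if $\gamma>0$, and that $V\ge2$ if $\gamma<1-2\alpha$.

\section{The lower bound for fixed $m$}

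Let $g$ be a weak limit of $g_n$ in $L^2(P)$. Fix $j\le m$ and an event $B$ determined by the path up to time $(j-\frac12)/m$. On $B$, add variance $s=\varepsilon/(16m^2)$ on $[(j-\frac12)/m,j/m]$. Let $\zeta$ be $\sqrt{2m}$ times the increment of $X$ over this interval. The likelihood ratio of the earlier path and the later ticks is $1+sm1_B(\zeta^2-1)+o(s)$ in $L^2(P)$. Since $n^{-1/2}=o(s)$, \eqref{E:bias} implies that $\E_P[g1_B(\zeta^2-1)]=0$.

Given the first $j-1$ ticks, expand $\E_P[g\mid\mathcal F_{j/m}]$ in Hermite polynomials $\mathrm{He}_k$ of the standardized $j$th increment $(\zeta'+\zeta)/\sqrt2$. We have
\[
\E\bigl[\mathrm{He}_k\bigl((\zeta'+\zeta)/\sqrt2\bigr)(\zeta^2-1)\bigm|\zeta'\bigr]=k(k-1)2^{-k/2}\,\mathrm{He}_{k-2}(\zeta').
\]
All coefficients with $k\ge2$ must therefore vanish. In other words, $\E_P[g\mid\mathcal F_{j/m}]$ is affine in $X_{j/m}$, given the earlier ticks.

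We claim that $g$ is a fixed affine function of $X_1$. For $m=1$ this has just been shown. For $m\ge2$, let $(h,l)$ be the high and low before the last tick. Then $x\mapsto g(x,h\vee x,l\wedge x)$ is affine, almost everywhere. For $x>h$ it equals $g(x,x,l)$, so its coefficients are a function of $l$ alone. Looking at $x<l$, they are also a function of $h$ alone.

If $m\ge3$, the law of $(h,l)$ has a positive density on $\{l<0<h\}$. Both functions are then equal to the same constant, almost everywhere off zero, and $h$ and $l$ are almost surely not both zero. If $m=2$, one of $h$ and $l$ is zero, so the coefficients depend only on the sign of $X_{1/2}$. The case $j=1$ shows that they agree for the two signs. This proves the claim.

An affine function of $X_1$ is orthogonal to $X_1^2-1$. By \eqref{E:var} and weak lower semicontinuity, $V\ge\E_P(X_1^2-1+g)^2\ge2$.

\section{The lower bounds for $\gamma>0$}

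Choose $\beta>0$ with $2\beta<\gamma$ and $13\beta<1/2-\alpha$. If $\gamma<1-2\alpha$, we also require that $13\beta<(1-2\alpha-\gamma)/2$. Put
\[
d=n^{-\beta},\qquad\eta=d^3,\qquad\xi=d^{-12}n^{\alpha-1/2}.
\]
Then $md^2\to\infty$ and $\xi=o(d)$. A price move of order $d$ within a time of order $\eta$ has negligible probability. By the bound on $|g_n|$, events of negligible probability contribute negligibly to all expectations below.

Throughout, $J$ denotes a compact subinterval of $(0,1)$ that contains $[1/4,3/4]$, and $O$ a compact subset of the quadrant $\{(h,l):l<0<h\}$. Constants may depend on both.

\subsection{The law of the state}

Let $\pi_t^m$ be the Lebesgue density of the absolutely continuous part of the law of $Z_t$ under $P$.

\begin{lemma}\label{L:dens}
(a) For each $t\in(0,1)$, $\pi_t^m\to\pi_t^\infty$ in $L^1$ as $m\to\infty$.

(b) For all large $m\le\infty$ and all $t\in J$, we have $\pi_t^m(x,h,l)\ge c\min(h-x,x-l)$ for almost all $(h,l)\in O$ and $x\in(l,h)$.
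\end{lemma}

\begin{proof}
Take disjoint closed intervals $I_1,I_2\subset(0,t)$ and put $I_0=\{t\}$. Let $e_0,e_1,e_2$ be piecewise linear functions that vanish at $0$, with $e_i=1$ on $I_i$ and $e_i=0$ on the other two sets. Gaussian projection gives $W=W^\circ+\sum_i\zeta_ie_i$, where $\zeta$ is a nondegenerate normal vector independent of $W^\circ$. Both are continuous linear functions of $W$. If the recorded high is set in $I_1$ and the recorded low in $I_2$, then
\begin{equation}\label{E:shift}
Z_t=\zeta+F_m(W^\circ).
\end{equation}
Here $F_m$ returns the value at $t$, the maximum over the ticks in $I_1$, and the minimum over the ticks in $I_2$. Note that $F_m\to F_\infty$ pointwise.

Let $B$ be the event that $W$ attains its maximum over $[0,t]$ only in the interior of $I_1$, and its minimum only in the interior of $I_2$. On $B$, \eqref{E:shift} holds for all large $m$. Given $W^\circ$, the law of its right-hand side on $B$ is the translate by $F_m(W^\circ)$ of a fixed integrable density. Translation is continuous in $L^1$, so the law of $Z_t$ on $B$ converges in total variation. Finitely many disjoint events of this kind have total prob
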